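\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{algor}[thm]{Algorithm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Qpb}{\overline{\Q}_p}
\newcommand{\ord}{\operatorname{ord}_p}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\dia}{$\diamond$}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title[Crossing the Complexity Chasm over $\Q_p$]{Crossing the Complexity Chasm: Solving Lacunary Equations and Systems over $\Q_p$ in Polynomial Time}
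\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rojas and Zhu proved that univariate trinomials can be solved over a fixed field $\Q_p$ in polynomial time, and exhibited tetranomials whose roots agree to exponentially many digits. We extend polynomial-time solving to any fixed number $n$ of variables and any number of terms, provided the equations are polynomials of degree $D$ in some $n+1$ monomials. We count and approximate all isolated roots in $(\Q_p^*)^n$ in time polynomial in $p$, $D$, the precision, and the bit-length of the coefficients and exponents. This covers all polynomials $F(x^a,x^b)$, including the tetranomials above, and all systems supported on a circuit. We also prove that, for every fixed $t$, the non-unit roots of every $t$-nomial can be counted and approximated in polynomial time, however close they are. Both algorithms are deterministic, and both bounds are unconditional and hold in the worst case. Unit roots of general $t$-nomials with $t\geq 4$ remain an open problem.
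\end{abstract}

\maketitle

\section{Introduction}
General algorithms for finding the $p$-adic roots of an integer polynomial take time polynomial in its degree \cite{CG,BLQ}. With exponents written in binary this is exponential in the input size, so one would like to know which equations of huge degree can be solved quickly. Rojas and Zhu \cite[Thm.~1.1]{RZ1} proved that, for fixed $p$, a trinomial of degree $d$ with coefficients bounded by $H$ can be solved over $\Q_p$ in time $O(\log^{16}(dH)\log\log(dH))$. They later lowered this to $O(p^3\log^4(dH)\log_p^3(d)\log(p\log(dH)))$ \cite{RZ2}. Their method rests on root separation, and they showed that it cannot go past three terms: for $j\geq 3$ and suitable even $d$, the tetranomial
\begin{equation}\label{eq:tetra}
p^{2j}x^d-(x-p^{j-1})^2
\end{equation}
has two roots in $\Q_p$ that share $\Omega(dj)$ digits. We will see that roots can nevertheless be counted and approximated in polynomial time well beyond three terms, and beyond one variable.

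Let $\ord$ be the valuation on $\C_p$ with $\ord p=1$. The \emph{$N$-digit float} of $y\in\Q_p^*$ is
\[ [y]_N:=\bigl(\ord y,\ yp^{-\ord y}\bmod p^N\bigr), \]
with both entries written in binary. To \emph{list} a finite subset of $(\Q_p^*)^n$ \emph{to $N$ digits} means to output one vector of $N$-digit floats for each of its points. Very close points give repeated entries, so the length of the list is always the exact number of points. We write $x^a:=x_1^{a_1}\cdots x_n^{a_n}$, and call a root of a system \emph{isolated} if it is an isolated point of the zero set in $(\C_p^*)^n$. Throughout, $d,H\geq2$ and $D,N\geq1$, and time is measured in the Turing model.

\begin{thm}\label{thm:big}
Fix $n\geq1$. Suppose we are given a prime $p$, a precision $N$, vectors $a_1,\ldots,a_{n+1}\in\{-d,\ldots,d\}^n$, and $F_1,\ldots,F_m\in\Z[y_1,\ldots,y_{n+1}]$ of degree at most $D$ with coefficients of absolute value at most $H$. Then in deterministic time $(pmDN\log(dH))^{O(1)}$ we can list to $N$ digits the isolated roots in $(\Q_p^*)^n$ of
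\[ F_1(x^{a_1},\ldots,x^{a_{n+1}})=\cdots=F_m(x^{a_1},\ldots,x^{a_{n+1}})=0. \]
In particular, we can count these roots exactly.
\end{thm}

\noindent
The proof is in Section \ref{sec:big}. The case $n=m=D=1$ is that of trinomials. Two larger special cases are the following.
\begin{enumerate}
\item For $n=m=1$ we solve every nonzero polynomial $F(x^a,x^b)$. It may have $\binom{D+2}{2}$ terms. This class contains all $g(x)+x^dh(x)$ with $g,h$ of degree less than $D$, and it contains \eqref{eq:tetra} already for $D=2$.
\item For $D=1$ we solve every system in $n$ variables with at most $n+2$ distinct exponent vectors. This is the $p$-adic counterpart of a theorem of Rojas over $\R$ \cite{Roj}.
\end{enumerate}

\begin{rem}
The output in \cite{RZ1,RZ2} is a set of start-points for Newton iteration. For a simple root of a trinomial, they show that polynomially many digits give such a start-point, so Theorem \ref{thm:big} supplies these too. In general the output format has to change: no short string of digits separates the roots of \eqref{eq:tetra}, and the system $x_1=p$, $x_2=x_1^d$ shows that valuations must be written in binary. We do not compute the exponent in our time bound, and we claim no speed-up for trinomials themselves. \dia
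\end{rem}

\subsection{Any Fixed Number of Terms, Away from the Unit Circle}
The close roots of \eqref{eq:tetra} have positive valuation. Our second result is that roots of nonzero valuation are never an obstacle, for any fixed number of monomials.

\begin{thm}\label{thm:nonunit}
Fix $k\geq1$. Suppose $f(x)=F(x^{a_1},\ldots,x^{a_k})$ is not identically zero, where the $a_i\in\{-d,\ldots,d\}$ and $F\in\Z[y_1,\ldots,y_k]$ are given, and $F$ has degree at most $D$ and coefficients of absolute value at most $H$. Then in deterministic time $(pDN\log(dH))^{O(1)}$ we can list to $N$ digits the roots of $f$ in $\Q_p^*\setminus\Z_p^*$.
\end{thm}

\noindent
The proof is in Section \ref{sec:nonunit}. Taking $k=t$ and $D=1$ covers every $t$-nomial. Together with a standard digit search (Lemma \ref{lem:digits}), the theorem shows that root separation matters only on the unit circle.

\begin{cor}\label{cor:all}
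In Theorem \ref{thm:nonunit}, suppose we are also given an integer $S\geq1$ such that no disc $\{x\in\C_p : \ord(x-c)\geq S\}$ with $c\in\Z_p^*$ contains two distinct roots of $f$. Then we can list all roots of $f$ in $\Q_p^*$ to $N$ digits in deterministic time $(pDNS\log(dH))^{O(1)}$.
\end{cor}

\noindent
For instance, $S=1$ works when $f$ mod $p$ is nonzero and has no repeated root in $\F_p^*$.

\subsection{Why $n+1$ Monomials?}
The statement one would most like is Theorem \ref{thm:nonunit} with the unit roots included. We do not prove it, even for all tetranomials. By Corollary \ref{cor:all} it would follow from a polynomial bound on $S$, and the family \eqref{eq:tetra} does not rule out such a bound.

The difficulty is Diophantine. If $\zeta$ is a nearly degenerate root of $F(x^{a_1},x^{a_2})$, then $(\zeta^{a_1},\zeta^{a_2})$ is typically close to one of finitely many algebraic points, and linear forms in logarithms apply. With three monomials these points are replaced by a curve, and one appears to need a uniform measure of algebraic independence of Schanuel type. A proof of the $p$-adic Schanuel conjecture has just been announced \cite{OAI}, but that conjecture is qualitative and we make no use of it.

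\subsection{Earlier Results and Sources of Our Methods}
Root detection over $\Q_p$ is $\mathbf{NP}$-hard under randomized reductions when both $p$ and the number of terms vary \cite{AIRR}. Tonelli-Cueto \cite{TC} analyzes a $p$-adic solver in terms of a condition number. Over $\R$, Koiran \cite{Koi} proved a separation bound for trinomials and asked about root counting for tetranomials; there are average-case results \cite{BHPR} and polynomial bounds on the number of arithmetic operations \cite{Sag}.

Section \ref{sec:big} follows the plan of \cite{Roj} and \cite{RZ1}: locate the critical points of a product of large powers, and bound its critical values by linear forms in logarithms. We carry this out on an arbitrary curve, with a theorem of Dwork and Robba \cite{DR} in place of monotonicity. Section \ref{sec:nonunit} uses gaps between exponents as in \cite{CKS,Len}, and descends along short integer relations as in \cite{FGS}. Expanding roots on a cone where the discriminant has a dominant term goes back to \cite{McD,GP}, and periodicity in the valuation is familiar from Denef's work \cite{Den}.

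Two further steps let us count roots without separating them. We compute the roots of a polynomial at exponentially small parameter values by extrapolating along a linear recurrence (Proposition \ref{prop:extra}). We then show, by a contraction argument, that large powers of the unknown can be frozen into such parameters (Section \ref{sec:nonunit}).

\section{Background}\label{sec:back}
\subsection{Moderate Quantities and Short Objects}
Put $L:=pmDN\log_2(dH)$, with $m=1$ for Theorem \ref{thm:nonunit}. A quantity is \emph{moderate} if its absolute value is $L^{O(1)}$, and \emph{polynomial time} means moderate time. All implied constants are effective and depend only on the fixed integer $n$ or $k$. The thresholds in our algorithms are computed from these a priori bounds. In every auxiliary result, $N$ may be replaced by any moderate positive integer.

An integer is \emph{short} if its bit-length is moderate. An integer polynomial in a fixed number of variables is \emph{short} if it has moderate degree and short coefficients. An element of $\Qpb$ is \emph{short} if it is a root of a nonzero short polynomial. We use the following standard facts freely.
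\begin{itemize}
\item Resultants and factors of short polynomials are short, and can be computed in polynomial time \cite{Kal}.
\item A nonzero short number has moderate degree, logarithmic Weil height, and valuation. The last bound comes from the Newton polygon.
\item The value of a short polynomial at short numbers is short, by taking resultants.
\end{itemize}
We write $\|Q\|$ for the sum of the absolute values of the coefficients of a polynomial $Q$, and $\|h\|_\infty$ for the maximum norm of a vector. For $y,z\in\C_p^*$ we write $y\sim_N z$ if $\ord(y/z-1)\geq N$. On $\Q_p^*$ this means $[y]_N=[z]_N$. Floats can be multiplied, and raised to short integer powers, in polynomial time without loss of digits.

\subsection{Extracting Digits of Separated Roots}
The next lemma is the usual digit search, with Strassman's count of roots (compare \cite{TC}).

\begin{lem}\label{lem:digits}
Let $f=\sum_{i=1}^tc_ix^{d_i}$, with $t\geq1$ moderate, the $c_i$ short and nonzero, and the $d_i$ short and distinct. Given $S$ as in Corollary \ref{cor:all}, we can list the roots of $f$ in $\Z_p^*$ to $N$ digits in time $(LS)^{O(1)}$.
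\end{lem}

\begin{proof}
For $c\in\Z_p^*$ write $f(c(1+U))=\sum_jf_j(c)U^j$, so $f_j(c)=\sum_i\binom{d_i}{j}c_ic^{d_i}\in\Z_p$. The matrix $\bigl[\binom{d_i}{j}\bigr]_{0\leq j<t}$ has determinant $\pm\prod_{i<i'}(d_{i'}-d_i)/\prod_{j<t}j!$, a nonzero short integer. By Cramer's Rule there is a moderate $A$, independent of $c$, with $\ord f_j(c)\leq A$ for some $j<t$.

For $l\geq1$, the number of roots $x\in\C_p$ with $\ord(x-c)\geq l$, counted with multiplicity, is the largest $j$ minimizing $lj+\ord f_j(c)$. The minimum is at most $lt+A$. So this number is at most $t+A$, and can be read from the $f_j(c)$ mod $p^{lt+A+1}$ with $j\leq t+A$.

Start from $c\in\{1,\ldots,p-1\}$ and append one digit at a time, keeping only the discs that contain a root, until $l=\max\{N,S\}$. At most $p(t+A)$ discs survive at each step. Each final disc contains exactly one distinct root. The disc is Galois stable, so this root lies in $\Q_p$.
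\end{proof}

Corollary \ref{cor:all} follows at once from Lemma \ref{lem:digits} and Theorem \ref{thm:nonunit}.

\begin{cor}\label{cor:dense}
In polynomial time we can decide whether a short polynomial vanishes at given short numbers in $\Q_p$, and otherwise find the $N$-digit float of its value. If $Q\in\Z[s,x]$ and $\sigma\in\Q_p$ are short and $Q(\sigma,x)\neq0$, we can find all distinct roots of $Q(\sigma,x)$ in $\Q_p$ to $N$ digits in polynomial time.
\end{cor}

\begin{proof}
The nonzero roots of a short polynomial in $\Z[x]$, and their nonzero differences, have moderate valuation. So rescaling and Lemma \ref{lem:digits} give its roots in $\Q_p$ to any moderate precision. We represent a short number in $\Q_p$ by such a polynomial and enough digits to single it out. A value as in the statement is zero or has moderate valuation, so moderate precision settles the first assertion. For the second, let $\mu$ be the minimal polynomial of $\sigma$ over $\Z$. Find the roots in $\Q_p$ of the nonzero polynomial $\res_s(\mu,Q)$, and test each of them in $Q(\sigma,x)$.
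\end{proof}

\subsection{Four Known Theorems}
The first is a weakened form of Yu's bound, for a prime ideal with ramification index and residue degree $1$.

\begin{thm}[Yu \cite{Yu}]\label{thm:yu}
Let $\alpha_1,\ldots,\alpha_k\in\Q_p^*$ generate a number field of degree $g$ and have logarithmic Weil height at most $h$, where $h\geq\max\{1,\log p\}$. Let $b_1,\ldots,b_k$ be integers of absolute value at most $B$, where $B\geq3$. If $\prod\alpha_j^{b_j}\neq1$ then
\[ \ord\Bigl(\prod\alpha_j^{b_j}-1\Bigr)\leq C_k\,p\,g^{2k+4}h^k\log B, \]
where $C_k$ is effective and depends only on $k$.
\end{thm}

\noindent
Thus, for fixed $k$ and short $\alpha_j\in\Q_p^*$ and $b_j\in\Z$, there is a moderate $M$ such that $\prod\alpha_j^{b_j}\sim_M1$ implies $\prod\alpha_j^{b_j}=1$.

\begin{thm}[Dwork and Robba {\cite[Thm.~3.1]{DR}}; see also \cite{Sch}]\label{thm:dr}
Let $G\in\C_p[s,x]$ have degree $\delta\geq1$ in $x$. Suppose $G(s,\cdot)$ has $\delta$ distinct roots for every $s\in\C_p$ with $\ord(s-s_0)>\theta$. Then the $\delta$ power series $x(s)\in\C_p[[s-s_0]]$ with $G(s,x(s))=0$ converge for $\ord(s-s_0)>\theta+\log_p\delta+\frac1{p-1}$.
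\end{thm}

Call a power series in $Z=(Z_1,\ldots,Z_r)$ \emph{almost monomial} if it is a monomial times a series with nonzero constant term. By unique factorization, every factor of such a series is again almost monomial.

\begin{thm}[Abhyankar and Jung; see \cite{PR}]\label{thm:aj}
If a monic polynomial in $\Qpb[[Z]][x]$ has almost monomial discriminant, then all its roots lie in $\Qpb[[Z_1^{1/E},\ldots,Z_r^{1/E}]]$ for some $E\geq1$.
\end{thm}

\begin{thm}[Chistov \cite{Chi}, Grigoriev \cite{Gri}]\label{thm:cg}
Given moderately many short polynomials in a fixed number of variables $y_j$, we can compute in polynomial time the $\Q$-irreducible components of their zero set. Each component comes with its dimension, defining equations, and a generic point. For a finite component, the generic point yields the minimal polynomials of the coordinates. For a curve $C$, it consists of integer linear forms $s,x$ in the $y_j$ with $s$ transcendental and $\Q(C)=\Q(s,x)$, the irreducible relation $G(s,x)=0$, and expressions for the $y_j$ in $\Q(s)[x]$.
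\end{thm}

\subsection{Coefficients of Algebraic Power Series}
We need a quantitative Eisenstein theorem in several variables. Sharper bounds are known in one variable \cite{Sch,DvdP}. For $\mu\in\Z_{\geq0}^r$ put $|\mu|:=\sum\mu_l$.

\begin{lem}\label{lem:eis}
Fix $r$. Let $G\in\Z[x,Z]$ be short and nonzero, and let $\psi=\sum\psi_\mu Z^\mu\in\Qpb[[Z]]$ satisfy $G(\psi,Z)=0$. Then $\psi_0$ is short, and there is a moderate $A$ with $\ord\psi_\mu\geq-A|\mu|$ for all $\mu\neq0$.
\end{lem}

\begin{proof}
We start with an observation. Suppose a nonzero $Q\in\Z[y,Z]$ vanishes at a power series $y=\phi(Z)$. Then $\phi(0)$ is a root of the coefficient, in $\Z[y]$, of any $Z$-monomial of least degree occurring in $Q$. In particular $\ord\phi(0)\geq-\log_2\|Q\|$. Taking $Q=G$ shows that $\psi_0$ is short.

We may assume $G$ is irreducible. Then $\gamma:=G_x(\psi,Z)\neq0$, where subscripts denote partial derivatives. With new variables $U$ and $V=(V_1,\ldots,V_r)$, Taylor expansion gives
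\[ G(x+G_xU,\ Z+G_x^2V)-G(x,Z)=G_x^2\cdot\bigl(U-\Phi(x,Z,U,V)\bigr), \]
where $\Phi$ is a short integer polynomial in the ideal $(U^2,V_1,\ldots,V_r)$. The equation $U=\Phi$ has a unique solution $U=\sum_{\mu\neq0}U_\mu(x,Z)V^\mu$. It is the limit of the iteration $U\mapsto\Phi$ from $U=0$, so $U_\mu\in\Z[x,Z]$. Put $A_0:=\max\{1,\|\Phi\|\}$. The iteration preserves the inequality $\sum_\mu\|U_\mu\|A_0^{-2|\mu|}\leq A_0^{-1}$, so $\|U_\mu\|\leq A_0^{2|\mu|}$. Every monomial $U^jV^\nu$ in $\Phi$ has $j+2|\nu|\geq2$, so induction gives $\deg_xU_\mu\leq(2|\mu|-1)\deg_x\Phi$.

Now substitute $x=\psi$. The series $(\psi(Z+\gamma^2V)-\psi(Z))/\gamma$ also solves $U=\Phi$. By uniqueness, $\gamma^{2|\mu|-1}\,\partial^\mu\psi/\mu!=U_\mu(\psi,Z)$. Hence $y=\partial^\mu\psi/\mu!$ is a root of
\[ Q_\mu(y,Z):=\res_x\bigl(G,\ G_x^{2|\mu|-1}y-U_\mu\bigr), \]
which is nonzero because $G\nmid G_x$. The Sylvester determinant gives $\|\res_x(P,Q)\|\leq\|P\|^{\deg_xQ}\|Q\|^{\deg_xP}$, so $\log_2\|Q_\mu\|\leq A|\mu|$ with $A$ moderate. The observation finishes the proof.
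\end{proof}

\section{Roots at Exponentially Small Parameters}\label{sec:small}
Fix $r$ and $k$. In this section $\sigma\in\Q_p$ is short, and $G,R_1,\ldots,R_k$ are short polynomials in $\sigma,x,Z_1,\ldots,Z_r$, viewed in $\Q_p[x,Z]$. Put $R_0:=x$. Let $G$ have degree $\delta\geq1$ and leading coefficient $\ell(Z)$ in $x$. We assume that
\begin{equation}\label{eq:qo}
\ell\cdot\res_x(G,\ G_xR_0R_1\cdots R_k)\quad\text{is almost monomial.}
\end{equation}
Let $\cU_\Lambda$ be the multiplicative group of series $1+\sum_{\mu\neq0}c_\mu T^\mu\in\Qpb[[T_1,\ldots,T_r]]$ with $\ord c_\mu\geq-\Lambda|\mu|$ for all $\mu$.

\begin{lem}\label{lem:branches}
There is a moderate $\Lambda$ and a factorization $G=\ell\prod_{i=1}^\delta(x-\rho_i)$ such that, for all $i$ and all $0\leq j\leq k$,
\begin{equation}\label{eq:branch}
R_j(\rho_i,Z)=\gamma_{ij}\,Z^{\nu_{ij}}\,\psi_{ij}(Z^{1/e_i}).
\end{equation}
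Here $1\leq e_i\leq\delta$, $\psi_{ij}\in\cU_\Lambda$, $\nu_{ij}\in\frac1{e_i}\Z^r$, $\|\nu_{ij}\|_\infty\leq\Lambda$, and $\gamma_{ij}$ is short and nonzero with $|\ord\gamma_{ij}|\leq\Lambda$.
\end{lem}

\begin{proof}
By \eqref{eq:qo}, Theorem \ref{thm:aj} applies to the monic polynomial $\ell^{\delta-1}G(x/\ell,Z)$. So the $\ell\rho_i$ are power series in $Z^{1/E}$ for some $E$. The group of $r$-tuples of $E$th roots of unity permutes them by rescaling the variables. Let $e_i\leq\delta$ be the size of the orbit of $\ell\rho_i$. Its stabilizer contains all $e_i$th powers, so $\ell\rho_i$ is a series in $Z^{1/e_i}$.

For fixed $j$, the $\ell^{\deg_xR_j}R_j(\rho_i,Z)$ are power series. Their product over $i$ is a power of $\ell$ times $\res_x(G,R_j)$, an almost monomial polynomial of moderate degree. So each is almost monomial. This gives \eqref{eq:branch} with $\nu_{ij}$ moderate and $\psi_{ij}(0)=1$.

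Put $Q_j(y,Z):=\res_x(G,y-R_j)$. Then $\gamma_{ij}\psi_{ij}(T)$ is a root of $Q_j(T^{e_i\nu_{ij}}y,T^{e_i})$. Clearing negative exponents and taking the resultant with the minimal polynomial of $\sigma$ gives a nonzero short integer polynomial with the same root. Lemma \ref{lem:eis} yields the remaining assertions.
\end{proof}

A \emph{lift} of $z\in(\Q_p^*)^r$ is a choice $\hat z$ of a $\delta!$-th root of each coordinate. It gives a value to $z^\mu$ for every $\mu\in\frac1{\delta!}\Z^r$, and hence to every term of the series \eqref{eq:branch}.

\begin{lem}\label{lem:special}
There is a moderate $w^*$, depending on $N$, such that the following hold for every $z\in(\Q_p^*)^r$ with all $\ord z_l\geq w^*$ and every lift $\hat z$.
\begin{enumerate}
\item[(a)] Each $\psi_{ij}(Z^{1/e_i})$ converges at $\hat z$, and its nonconstant terms have valuation at least $N$ there.
\item[(b)] The $\rho_i(\hat z)$ are distinct, and they are all the roots of $G(x,z)$.
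\item[(c)] $\rho_i(\hat z)\in\Q_p$ if and only if, for all $j$, every term of \eqref{eq:branch} takes a value in $\Q_p$ at $\hat z$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds once $w^*\geq\delta(\Lambda+N)$. The factorization of $G$ and the identities \eqref{eq:branch} then hold at $\hat z$. The polynomial in \eqref{eq:qo} has short coefficients, so for a large enough moderate $w^*$ its lowest term dominates at $z$. It is therefore nonzero at $z$, which gives (b).

For (c), let $\tau\in\operatorname{Gal}(\Qpb/\Q_p)$, and write $\tau(\hat z_l)=\zeta_l\hat z_l$. Apply $\tau$ to the coefficients of $\rho_i$ and multiply each $Z_l^{1/\delta!}$ by $\zeta_l$. This operation fixes $G$ and the $R_j$, so it sends $\rho_i$ to some $\rho_{i'}$. Moreover $\tau$ carries each term of $R_j(\rho_i,Z)$ at $\hat z$ to the corresponding term of $R_j(\rho_{i'},Z)$ at $\hat z$. By continuity, $\tau(\rho_i(\hat z))=\rho_{i'}(\hat z)$. If $\rho_i(\hat z)\in\Q_p$ then (b) forces $i'=i$, so $\tau$ fixes every term. The converse is the case $j=0$.
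\end{proof}

In the next proposition $z$ may have exponentially many digits, and the roots of $G(x,z)$ may be exponentially close.

\begin{prop}\label{prop:extra}
Suppose we are given short integers $u_l$ prime to $p$ and short integers $w_l\geq w^*$. Put $z:=(u_1p^{w_1},\ldots,u_rp^{w_r})$. In polynomial time we can output, for each root $x=\rho_i(\hat z)$ of $G(x,z)$ in $\Q_p$, the exponents $\nu_{ij}$ and the floats $[R_j(x,z)]_N$ for $0\leq j\leq k$.
\end{prop}

\begin{proof}
Keep $u$ fixed and let $w$ vary. Choose $\delta!$-th roots $\hat u_l$ of $u_l$ and $\pi$ of $p$, and use the lifts $\hat z_l=\hat u_l\pi^{w_l}$. If $x=\rho_i(\hat z)$ lies in $\Q_p$, define its \emph{label} to be
\[ \Bigl(\nu_{ij},\ \bigl[R_j(x,z)\,p^{-\lfloor\nu_{ij}\cdot w\rfloor}\bigr]_N\Bigr)_{0\leq j\leq k}. \]
Adding $e_i$ to a coordinate of $w$ multiplies each term of \eqref{eq:branch} by an integer power of $p$. By Lemma \ref{lem:special}(c), this does not affect whether $\rho_i(\hat z)$ lies in $\Q_p$. By (a), it does not affect the label. Let $n_\lambda(w)$ be the number of roots in $\Q_p$ with label $\lambda$. Then $n_\lambda$ is a sum of functions, each periodic in every coordinate with some period $e\leq\delta$. Extend these functions periodically to $\Z^r$. In each coordinate, $n_\lambda$ satisfies the linear recurrence with characteristic polynomial
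\[ P(X):=\prod_{e=1}^\delta(X^e-1),\qquad \deg P\leq\delta^2. \]

We compute initial values on the box $w^0+\{0,\ldots,\deg P-1\}^r$, where $w^0:=(K,K^2,\ldots,K^r)$ and $K\geq w^*$ is moderate. On this box $z$ is short, so Corollary \ref{cor:dense} gives the roots in $\Q_p$ and the floats of the $R_j$. We also have $|\ord R_j(x,z)-\nu_{ij}\cdot w|\leq\Lambda$. If two candidates $\nu,\nu'$ for $\nu_{ij}$ differ last in position $l$, then on the box
\[ |(\nu-\nu')\cdot w|\geq K^l/\delta^2-2r\Lambda(K^{l-1}+\delta^2). \]
We choose $K$ so that this exceeds $2\Lambda$. Then the valuation singles out $\nu_{ij}$ among its moderately many candidates, and we know all labels on the box.

Since $P(0)=\pm1$, we can write $X^{w_l-w_l^0}\equiv\sum_{h<\deg P}c_{l,h}X^h$ mod $P$ with $c_{l,h}\in\Z$, even for a negative exponent. The recurrences give
\[ n_\lambda(w)=\sum_{h\in\{0,\ldots,\deg P-1\}^r}c_{1,h_1}\cdots c_{r,h_r}\,n_\lambda(w^0+h). \]
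In particular, every label occurs on the box. As $0\leq n_\lambda(w)\leq\delta$, we only need the $c_{l,h}$ mod $\delta+1$, and repeated squaring finds them in polynomial time. The labels at $w$ and their multiplicities determine the output.
\end{proof}

\section{Proving Theorem \ref{thm:nonunit}}\label{sec:nonunit}
Call $a\in\Z^k$ \emph{$B$-free} if $|h\cdot a|>B$ for all $h\in\Z^k$ with $0<\|h\|_\infty\leq B$. If the exponent vector is not free, we can reduce $k$. If it is free, the following lemma gives a monomial substitution that achieves \eqref{eq:qo}.

\begin{lem}\label{lem:cone}
For moderate integers $B,K\geq1$ there is a moderate $B^*\geq B$ with the following property. Given a short $B^*$-free $a\in\Z^k$, we can compute in polynomial time vectors $g_0,\ldots,g_k\in\Z^k$ spanning $\R^k$, with $\|g_l\|_\infty\leq k!B^k$, and short integers $b_0,\ldots,b_k\geq K$, such that
\[ a=\sum_lb_lg_l,\qquad\text{and}\qquad h\cdot g_l\geq0\ \text{ for all $h\in\Z^k$ with $\|h\|_\infty\leq B$ and $h\cdot a>0$.} \]
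\end{lem}

\begin{proof}
The inequalities $h\cdot g\geq0$, for $h$ as stated, define a cone with $a$ in its interior. The cone lies in an orthant, so it is generated by its extreme rays. By Cramer's Rule these have integer generators with entries at most $(k-1)!B^{k-1}$. By Carath\'eodory's Theorem, $a=\sum_{l=1}^k\beta_lg_l$ with all $\beta_l\geq0$, for some linearly independent integer vectors $g_1,\ldots,g_k$ of this size in the cone. We find them by exhaustive search.

Put $q:=|\det(g_1,\ldots,g_k)|$. Then $q\beta_l=h_l\cdot a$ for a nonzero $h_l\in\Z^k$, and both $q$ and $\|h_l\|_\infty$ are bounded by a polynomial in $B$. So for a large enough moderate $B^*$, freeness gives $\beta_l\geq(q+1)K+1$. Let $\epsilon_l\in\frac1q\Z$ be the fractional part of $\beta_l$, and put
\[ g_0:=\sum_{l\geq1}\epsilon_lg_l,\qquad b_0:=qK+1,\qquad b_l:=\beta_l-b_0\epsilon_l\quad(l\geq1). \]
Then $g_0$ is an integer vector in the cone, and the $b_l$ are integers with the stated properties.
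\end{proof}

Replacing $x$ by $1/x$ exchanges positive and negative valuations, so it suffices to find the roots in $p\Z_p\setminus\{0\}$. For the recursion we allow $x$ to occur as a separate variable, and we start with $G(x,Y):=F(Y)$. The thresholds $K$ and $B^*$ are fixed in the proof below.

\begin{algor}\label{alg:nonunit}
\textbf{(Listing the Roots of Positive Valuation)}\\
\textbf{Input.} Short $G\in\Z[x,Y_1,\ldots,Y_k]$ and short $a\in\Z^k$, with $f:=G(x,x^{a_1},\ldots,x^{a_k})\neq0$.\\
\textbf{Output.} The roots of $f$ in $p\Z_p\setminus\{0\}$, listed to $N$ digits.\\
\textbf{Description.}
\begin{enumerate}
\item[1:] If $k=0$, use Corollary \ref{cor:dense} and stop.
\item[2:] Replace $G$ by the product of the distinct irreducible factors of $(x-1)G$ other than $x$. Let $\delta$ and $\ell$ be its degree and leading coefficient in $x$. Put $\Delta:=\ell\res_x(G,xG_x)$, $B:=\max\{\deg G,\deg\Delta\}$, and $N':=N+\delta+2$.
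\item[3:] If $a$ is not $B^*$-free, rewrite $f$, up to a power of $x$, with $k-1$ variables $Y_l$. Solve that instance recursively and stop.
\item[4:] Compute $g_0,\ldots,g_k$ and $b=(b_0,\ldots,b_k)$ by Lemma \ref{lem:cone}. Write $G=\sum_hG_h(x)Y^h$, and let $h^*$ minimize $h\cdot a$ subject to $G_h\neq0$. Put
\[ \tilde G(x,Z):=\sum_hG_h(x)\prod_{l=0}^kZ_l^{(h-h^*)\cdot g_l}. \]
\item[5:] Do the following for each distinct $N'$-digit float $(v,u)$ of a root of $G_{h^*}$ in $p\Z_p\setminus\{0\}$. Put $\alpha:=up^v$ and $z_l:=(u^{b_l}\bmod p^{N'})\,p^{vb_l}$. Use Proposition \ref{prop:extra} to count the roots of $\tilde G(x,z)$ in $\alpha(1+p^{N'}\Z_p)$, and output $[\alpha]_N$ that many times.
\end{enumerate}
\end{algor}

\begin{ex}
For \eqref{eq:tetra}, the polynomial $p^{2j}Y-(x-p^{j-1})^2$ has roots $p^{j-1}\pm p^jY^{1/2}$. Step 5 freezes $Y=x^d$ at $p^{(j-1)d}$. So for large $d$ there are two roots in $p\Z_p$ if $(j-1)d$ is even, and none otherwise. \dia
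\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:nonunit}]
\textbf{Correctness:} Step 2 preserves the roots in $p\Z_p\setminus\{0\}$, and ensures $\delta\geq1$ and $\Delta\neq0$.

In Step 3, exhaustive search finds a primitive $h$ with $\|h\|_\infty\leq B^*$ and $|h\cdot a|\leq B^*$. The Extended Euclidean Algorithm, applied $k-1$ times, completes it to a basis $h_1,\ldots,h_{k-1},h$ of $\Z^k$ with moderate entries. Each $x^{a_l}$ is then a product of moderate powers of $x$ and of the $x^{h_i\cdot a}$. Clearing negative exponents gives the new instance.

Now suppose $a$ is $B^*$-free. If $G_h\neq0$ and $h\neq h^*$, the exponents $(h-h^*)\cdot g_l$ are nonnegative and not all zero. So $\tilde G$ is a polynomial, and with $x^b:=(x^{b_0},\ldots,x^{b_k})$ we have
\[ \tilde G(x,0)=G_{h^*}(x),\qquad \tilde G(x,x^b)=x^{-h^*\cdot a}f(x). \]
The substitution $Y^h\mapsto\prod_lZ_l^{h\cdot g_l}$ is an injective homomorphism of Laurent polynomial rings. By the same reasoning, it sends $\Delta$ to a Laurent monomial times a polynomial with nonzero constant term. Hence $\tilde G$ satisfies \eqref{eq:qo}, with $\sigma=0$ and with $R_0=x$ as the only $R_j$. Write its roots as $\rho_i=\gamma_iZ^{\nu_i}\psi_i(Z^{1/e_i})$.

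The bound on the $g_l$ depends only on $B$. So we can fix $\Lambda$, and $w^*$ for precision $N'$, before choosing $K$ and $B^*$. We then take $K:=w^*$, and $B^*$ as in Lemma \ref{lem:cone} with $B^*\geq\delta(\Lambda+1)$.

\smallskip
\emph{Roots $\rho_i$ with $\nu_i\neq0$ play no role.} Substitute $\rho_i$ in $\tilde G$. A term $cx^jZ^\mu$ becomes a series with lexicographically least exponent $j\nu_i+\mu$. The least of these exponents must occur twice, so $(j-j')\nu_i=\mu'-\mu$ for two terms with $j\neq j'$. If $\nu_i\neq0$ then $\mu\neq\mu'$, and $(\mu'-\mu)\cdot b=(h'-h)\cdot a$ for distinct exponents $h,h'$ of $G$. Thus $|\nu_i\cdot b|>B^*/\delta\geq\Lambda+1$. If $v\geq1$ and $\ord z_l=vb_l$ for all $l$, we get
\begin{equation}\label{eq:far}
|\ord\rho_i(\hat z)|>v(\Lambda+1)-\Lambda\geq v.
\end{equation}

\emph{Every root of $f$ lies in a disc of Step 5.} Let $\xi\in p\Z_p\setminus\{0\}$ be a root, and put $z:=\xi^b$. By Lemma \ref{lem:special}(b), $\xi=\rho_i(\hat z)$ for some $i$, and $\nu_i=0$ by \eqref{eq:far}. So $\gamma_i$ is a root of $\tilde G(x,0)=G_{h^*}$. By parts (c) and (a) of the lemma, $\gamma_i\in\Q_p$ and $\xi\sim_{N'}\gamma_i$.

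\smallskip
\emph{Freezing preserves the number of roots in each disc.} Let $\cD:=\alpha(1+p^{N'}\Z_p)$, with $\ord\alpha=v$. Since $\ord\delta!\leq\delta\leq N'-2$, the power $y^\theta:=\exp(\theta\log y)$ is defined and lies in $\Z_p^*$ for $y\in1+p^{N'}\Z_p$ and $\theta\in\frac1{\delta!}\Z$. It satisfies
\begin{equation}\label{eq:lip}
\ord(y^\theta-y'^{\,\theta})\geq\ord(y-y')-\delta.
\end{equation}
Fix a lift of $\alpha^b$. For any $z\in(\Q_p^*)^{k+1}$ with $z_l\sim_{N'}\alpha^{b_l}$ for all $l$, multiply this lift by the units $(z_l/\alpha^{b_l})^{1/\delta!}$ to obtain a lift $\hat z$. By \eqref{eq:far} and Lemma \ref{lem:special}(a),(c), the set
\[ I:=\{i : \rho_i(\hat z)\in\cD\} \]
does not depend on $z$, and $\nu_i=0$ for $i\in I$. Step 5 computes the cardinality of $I$.

For $i\in I$ and $x\in\cD$, let $\phi_i(x)$ be the value of $\rho_i$ at the lift of $x^b$. Then $\phi_i$ maps $\cD$ to itself. By Lemma \ref{lem:special}(a),
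\[ \phi_i(x)=\gamma_i+\sum_{\mu\neq0}t_\mu\,(x/\alpha)^{\mu\cdot b/e_i}\qquad\text{with }\ord t_\mu\geq v+N'. \]
So \eqref{eq:lip} gives $\ord(\phi_i(x)-\phi_i(x'))\geq\ord(x-x')+N'-\delta$. Thus $\phi_i$ is a contraction of $\cD$ and has exactly one fixed point. By Lemma \ref{lem:special}(b), the roots of $f$ in $\cD$ are exactly these fixed points, and different $i$ give different fixed points. Hence $f$ has exactly $\#I$ roots in $\cD$, each with float $[\alpha]_N$.

\medskip\noindent
\textbf{Complexity Analysis:} The recursion has depth at most $k$, and each level raises the size of the instance to a fixed power. The exhaustive searches run over boxes of moderate side and fixed dimension. Step 5 makes at most $\delta$ calls to Proposition \ref{prop:extra}, with short $vb_l$. So the total time is polynomial.
\end{proof}

\section{Solving Systems in $n+1$ Monomials over $\Q_p$}\label{sec:big}
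The $n+1$ monomials satisfy one multiplicative relation, whose exponents may be huge. So our main task is to intersect a curve of moderate degree with one binomial hypersurface.

\subsection{A Product of Powers on a Plane Curve}\label{sub:curve}
Fix $k$. Let $G,R_1,\ldots,R_k\in\Z[s,x]$ and $b\in\Z^k$ be short, with $\delta:=\deg_xG\geq1$. Put
\[ \chi:=\prod_jR_j^{b_j},\qquad W:=\sum_jb_j\bigl((R_j)_sG_x-(R_j)_xG_s\bigr)\prod_{j'\neq j}R_{j'},\qquad \omega:=\frac{W}{G_xR_1\cdots R_k}. \]
Along the curve $G=0$ we have $d\chi/ds=\omega\chi$. The polynomial $W$ is short, even though $\chi$ has huge degree. We assume we are given a nonzero short $\Delta\in\Z[s]$ such that:
\begin{itemize}
\item[(H)] For each $s\in\C_p$ with $\Delta(s)\neq0$, the curve has $\delta$ distinct points above $s$, and none of $x,W,R_1,\ldots,R_k$ vanishes at any of them.
\end{itemize}
A \emph{rational point} is a $P=(s,x)\in\Q_p^2$ with $G(P)=0$ and $\Delta(s)\neq0$. A \emph{solution} is a rational point with $\chi(P)=1$.

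\begin{prop}\label{prop:curve}
There are moderately many solutions, and in polynomial time we can output $([R_1(P)]_N,\ldots,[R_k(P)]_N)$ once for each solution $P$.
\end{prop}

We first count the solutions above a disc that stays away from the roots of $\Delta$.

\begin{dfn}
Put $c:=\lceil\log_p\delta\rceil+4$, so that $p^c$ is moderate. A disc $\cD=s_0+p^l\Z_p\subset\Q_p$ is \emph{clear} if $\ord(s_0-\sigma)\leq l-c$ for every root $\sigma\in\C_p$ of $\Delta$. A rational point $P$ above $s_0$ \emph{passes} for $\cD$ if
\[ \ord\bigl(\chi(P)^{-1}-1\bigr)\geq l+\ord\omega(P). \]
Note that subdiscs of clear discs are clear. \dia
\end{dfn}

\begin{lem}\label{lem:clear}
Let $\cD=s_0+p^l\Z_p$ be clear. The rational points above $\cD$ form disjoint graphs of analytic functions on $\cD$, one through each rational point $P$ above $s_0$. The graph through $P$ contains exactly one solution if $P$ passes, and none otherwise. If points $P',P''$ of one graph have $s$-coordinates congruent mod $p^{l+i}$, with $i\geq0$, then $R_j(P')\sim_{i+2}R_j(P'')$ for all $j$.
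\end{lem}

\begin{proof}
By (H) and Theorem \ref{thm:dr}, the $\delta$ branches $x(s)$ at $s_0$ converge on $\cD^+:=\{s\in\C_p:\ord(s-s_0)\geq l-2\}$. This disc contains no root of $\Delta$, so the branches take distinct values at each of its points. A branch with $x(s_0)\in\Q_p$ has coefficients in $\Q_p$. Any other branch has a Galois conjugate different from itself, and so takes no value in $\Q_p$ on $\cD$. This proves the first assertion.

Along a branch, the $R_j$ and $\chi'=\omega\chi$ are analytic and have no zeros on $\cD^+$. By the Newton polygon, every such function $g$ has an expansion
\[ g(s_0+p^lU)=g(s_0)\Bigl(1+\sum_{q\geq1}g_qp^{2q}U^q\Bigr)\qquad\text{with }\ord g_q\geq0. \]
Taking $g=R_j$ gives the last assertion. Taking $g=\chi'$ on the graph through $P$ and integrating gives
\[ \chi(s_0+p^lU)=\chi(P)+\chi(P)\omega(P)p^l\Bigl(U+\sum_{q\geq1}\frac{g_qp^{2q}}{q+1}U^{q+1}\Bigr). \]
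The coefficients of the last sum lie in $p\Z_p$, so the series in parentheses is a bijection of $\Z_p$. Hence $\chi$ maps the graph bijectively onto $\chi(P)(1+\omega(P)p^l\Z_p)$. This set contains $1$ exactly when $P$ passes.
\end{proof}

Now let $\sigma\in\Z_p$ be a root of $\Delta$. It takes infinitely many clear discs to cover a punctured neighborhood of $\sigma$, so we must decide which of them to examine. Substitute $s=\sigma+Z$, and apply Section \ref{sec:small} with $r=1$ to $G$ and the list $R_1,\ldots,R_k,W,G_x$. Condition \eqref{eq:qo} follows from (H), since every nonzero polynomial in one variable is almost monomial.

A rational point $P$ above $\sigma+z$, with $\ord z$ large, comes from one of the series $\rho_i$. Dropping the index $i$, write $R_j=\gamma_jZ^{\nu_j}\psi_j(Z^{1/e})$ along it. When $\ord z>2\Lambda\delta^2$, the exponent $\nu_j$ is determined by $\ord z$ and $\ord R_j(P)$. So $\kappa(P):=\sum_{j=1}^kb_j\nu_j$ is well defined.

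\begin{lem}\label{lem:deep}
There is a moderate $w_1$ such that every solution $P$ above $\sigma+z$ with $w:=\ord z\geq w_1$ satisfies $\kappa(P)\neq0$ and
\[ w\in\mathcal L:=\Bigl\{-\frac{b\cdot h}{b\cdot h'}\ :\ h,h'\in\Z^k,\ \ \|h\|_\infty,\|h'\|_\infty\leq\delta\Lambda,\ \ b\cdot h'\neq0\Bigr\}. \]
\end{lem}

\begin{proof}
By Lemma \ref{lem:special}(c), $\gamma_jz^{\nu_j}\in\Q_p$. So the short numbers $\gamma_j^e$ lie in $\Q_p$. By Theorem \ref{thm:yu} there is a moderate $M\geq2$, independent of $z$, such that $\gamma^e\sim_M1$ implies $\gamma^e=1$, where $\gamma:=\prod\gamma_j^{b_j}$. Take $w_1$ large enough for Lemma \ref{lem:special} to hold with precision $M$. Then, with $\kappa:=\kappa(P)$,
\[ 1=\chi(P)\sim_M\gamma z^{\kappa}. \]
If $\kappa\neq0$, taking valuations gives $w\in\mathcal L$, with $h_j=\ord\gamma_j^e$ and $h'_j=e\nu_j$.

Suppose $\kappa=0$. Then $\gamma\sim_M1$, so $\gamma^e=1$. A root of unity with $\ord(\gamma-1)\geq2$ equals $1$. Thus $\chi(P)=X(z^{1/e})$, where $X:=\prod\psi_j^{b_j}\in\cU_\Lambda$. We have $X'(T)=eT^{e-1}\omega X(T)$, and $\cU_\Lambda$ is a group. So \eqref{eq:branch} gives
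\[ X'(T)=\beta T^q\Bigl(1+\sum_{i\geq1}c_iT^i\Bigr),\qquad\beta\neq0,\quad\ord c_i\geq-\Lambda i, \]
with $q\geq0$ a moderate integer. Integrating,
\[ X(T)-1=\frac{\beta T^{q+1}}{q+1}\Bigl(1+\sum_{i\geq1}\frac{q+1}{q+1+i}\,c_iT^i\Bigr). \]
Since $\ord(q+1+i)\leq(q+1)i$, this is nonzero whenever $T\neq0$ and $\ord T>\Lambda+q+1$. Taking $w_1>\delta(\Lambda+q+1)$ then contradicts $\chi(P)=1$.
\end{proof}

Enlarge $w_1$, keeping it moderate, so that it works for every root of $\Delta$ in $\Z_p$ and exceeds $2\Lambda\delta^2$. We also require it to exceed $\ord(\sigma-\sigma')$ for all distinct roots $\sigma,\sigma'\in\C_p$ of $\Delta$. Finally, we require it to exceed the threshold $w^*$ of Proposition \ref{prop:extra} for the precision
\[ N_1:=N+c+\Bigl\lceil\log_2\Bigl(1+\delta\Lambda\sum_j|b_j|\Bigr)\Bigr\rceil. \]

\begin{algor}\label{alg:curve}
\textbf{(Solving $\chi=1$ on a Plane Curve)}\\
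\textbf{Input.} Short $G,R_1,\ldots,R_k,b,\Delta$ satisfying (H), and $\cD_0\in\{\Z_p,p\Z_p\}$.\\
\textbf{Output.} The floats $[R_j(P)]_N$, once for each solution $P$ above $\cD_0$.\\
\textbf{Description.}
\begin{enumerate}
\item[1:] Starting from $\cD_0$, split discs into $p$ equal subdiscs until each disc is clear or equals $\sigma+p^{w_1}\Z_p$ for a root $\sigma\in\cD_0$ of $\Delta$. Let $\mathcal C$ be the set of clear discs obtained, with integer centers.
\item[2:] For each root $\sigma\in\cD_0$ of $\Delta$, each integer $w\in\mathcal L$ with $w\geq w_1$, and each $u\in\{1,\ldots,p^c\}$ prime to $p$, add the disc $\sigma+up^w+p^{w+c}\Z_p$ to $\mathcal C$.
\item[3:] Repeat $N$ times: replace each disc of $\mathcal C$ by its $p$ subdiscs, and discard those with no passing point above their center.
\item[4:] For each disc of $\mathcal C$ and each passing point $P$ above its center, output the floats $[R_j(P)]_N$.
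\end{enumerate}
\end{algor}

\begin{proof}[Proof of Proposition \ref{prop:curve}]
\textbf{Correctness:} Suppose a root $\sigma$ of $\Delta$ has $\ord(s-\sigma)\geq w_1$ for some $s\in\cD_0$. Its Galois conjugates then have the same property, so they all coincide and $\sigma\in\cD_0$. Hence every disc of radius $p^{-w_1-c}$ outside the discs $\sigma+p^{w_1}\Z_p$ is clear, and Step 1 stops by that depth.

The discs added in Step 2 are clear, and all discs of $\mathcal C$ are disjoint. By Lemma \ref{lem:deep}, every solution above $\cD_0$ lies above one of them. By Lemma \ref{lem:clear}, Step 3 loses no solution, and the passing points in Step 4 correspond bijectively to the solutions. The last assertion of that lemma shows that they have the same floats.

Thus $\cD_0=\Z_p$ gives all solutions with $s\in\Z_p$. For the others, substitute $1/s$ for $s$ and clear denominators in $G$ and the $R_j$. Add $R_{k+1}:=s$, with the exponent that leaves $\chi$ unchanged, and replace $\Delta$ by $s^{1+\deg\Delta}\Delta(1/s)$. Hypothesis (H) still holds, because its condition on $W$ says that $d\chi\neq0$. Run the algorithm with $\cD_0=p\Z_p$, and use the float of $R_{k+1}$ to recover the floats of the original $R_j$.

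\medskip\noindent
\textbf{Complexity Analysis:} Clearness can be read from the Newton polygon of $\Delta(s_0+s)$. At each depth of Step 1, each root of $\Delta$ prevents at most $p^c$ discs from being clear. So Step 1 produces moderately many discs. So does Step 2, since $k$ is fixed, and its levels $w$ are short. By Lemma \ref{lem:clear}, at most $\delta$ solutions lie above each of these discs, so $\mathcal C$ stays of moderate size in Step 3.

It remains to find the passing points. A disc coming from Step 1 has a short center and moderate $l$. So $l+\ord\omega(P)$ is moderate, and Corollary \ref{cor:dense} with float arithmetic performs the test.

A disc coming from Step 2 has center $\sigma+u'p^w$, with $u'$ short and prime to $p$, and has $l=w+c+i$ with $i\leq N$. Proposition \ref{prop:extra} gives $\kappa(P)$ and the $N_1$-digit floats of the $R_j$, for each rational point $P$ above the center. The valuations of the $R_j$, and hence $\kappa$, are constant on the graph through $P$. So if $\kappa(P)=0$, Lemmas \ref{lem:clear} and \ref{lem:deep} show that $P$ does not pass. If $\kappa(P)\neq0$, then the leading term of $\omega=\chi'/\chi$ is $\kappa(P)/Z$. By Lemma \ref{lem:special}(a),
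\[ l+\ord\omega(P)=c+i+\ord\kappa(P)\leq N_1. \]
So the float $[\chi(P)]_{N_1}$ decides whether $P$ passes.
\end{proof}

\subsection{From Curves to Systems}
\begin{proof}[Proof of Theorem \ref{thm:big}]
Let $\varphi(x):=(x^{a_1},\ldots,x^{a_{n+1}})$. If the $a_j$ do not span $\R^n$, the fibers of $\varphi$ have positive dimension and there are no isolated roots. Otherwise, compute a Smith normal form \cite{KB}. After invertible monomial changes of coordinates with short exponents on both sides, $\varphi$ becomes $(x_1^{q_1},\ldots,x_n^{q_n},1)$ with short $q_i\geq1$. So $\varphi$ is a finite unramified covering of a subtorus $\{y:y^b=1\}$, with $b\in\Z^{n+1}$ short. We keep the original coordinates $y$ for the $F_i$. Let $V$ be their zero set. Then $x$ is an isolated root if and only if $\varphi(x)$ is an isolated point of $V\cap\{y^b=1\}$.

\smallskip
\emph{Recovering $x$ from $y$.} This only requires float arithmetic and solving equations $x^q=y$ in $\Q_p^*$. Write $y=p^v\zeta\exp(\lambda)$, with $\zeta\in\Q_p$ a root of unity and $\lambda\in2p\Z_p$. There are no solutions unless $q\mid v$ and $\lambda/q\in2p\Z_p$. In that case the solutions are the $p^{v/q}\zeta'\exp(\lambda/q)$, where $\zeta'\in\Q_p$ is a root of unity with $\zeta'^{\,q}=\zeta$. There are at most $p$ candidates for $\zeta'$, and $N+2+\ord q$ digits of $y$ suffice. So it is enough to list, to a moderate number of digits, the isolated points of $V\cap\{y^b=1\}$ in $(\Q_p^*)^{n+1}$.

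\smallskip
\emph{Sorting the components.} Decompose $V$ by Theorem \ref{thm:cg}, and discard the components that lie in a coordinate hyperplane. On each remaining curve $C$, with plane model $G(s,x)=0$, write $y_j=R_j(s,x)/R_{n+2}(s)$ with short integer polynomials $R_j$. Replace $x$ by $x+1$ if $x$ vanishes on $C$. On $C$, the function $y^b$ is a product of powers $\chi$ as in Section \ref{sub:curve}, with $k=n+2$.

Call a component \emph{bad} if it has dimension at least $2$, or if it is a curve with $G\mid W$. In the second case $y^b$ is constant on each geometric component of the curve. On every other curve, $y^b=1$ has finitely many solutions. By Krull's Principal Ideal Theorem, a point of $V\cap\{y^b=1\}$ is therefore isolated if and only if it lies on no bad component.

\smallskip
\emph{General points of the curves.} Let $C$ be a curve that is not bad, and let $\ell$ be the leading coefficient of $G$ in $x$. For every other component, choose a defining equation that does not vanish on $C$. Let $Q(s,x)$ be the product of the numerators of these equations on $C$, and put
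\[ \Delta_C:=\ell\cdot\res_x\bigl(G,\ xG_xWQR_1\cdots R_{n+2}\bigr). \]
Since $G$ is irreducible and divides none of the factors, $\Delta_C$ is nonzero. It is short and satisfies (H). The points of $C$ with $\Delta_C(s)\neq0$ lie on no other component and have nonzero coordinates. They correspond bijectively, over $\Q$, to the points of the plane model with $\Delta_C(s)\neq0$. Proposition \ref{prop:curve} lists those that lie in $(\Q_p^*)^{n+1}$ and satisfy $y^b=1$.

\smallskip
\emph{The remaining points.} What is left are the finite components and the finite sets $C\cap\{\Delta_C(s)=0\}$. Theorem \ref{thm:cg} gives short polynomials vanishing at their coordinates. Since $n$ is fixed, we can run through all tuples of nonzero roots in $\Q_p$ of these polynomials. Corollary \ref{cor:dense} lets us keep the tuples that lie in one of these finite sets and on no bad component, and lets us remove duplicates. For each surviving tuple, Theorem \ref{thm:yu} shows that a moderate number of digits decides whether $y^b=1$.

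Every isolated point in $(\Q_p^*)^{n+1}$ has now been listed exactly once, and every step takes polynomial time.
\end{proof}

\end{document}
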